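\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bE}{\mathbb E}\newcommand{\bF}{\mathbb F}\newcommand{\bK}{\mathbb K}
\newcommand{\bN}{\mathbb N}\newcommand{\bQ}{\mathbb Q}\newcommand{\bR}{\mathbb R}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}\newcommand{\cO}{\mathcal O}\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}\newcommand{\co}{\mathfrak o}
\newcommand{\fM}{\mathfrak M}\newcommand{\fN}{\mathfrak N}
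\newcommand{\fm}{\mathfrak m}\newcommand{\fn}{\mathfrak n}\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}\newcommand{\fd}{\mathfrak d}\newcommand{\fu}{\mathfrak u}
\newcommand{\fr}{\mathfrak r}
\newcommand{\No}{\mathbf{No}}
\newcommand{\hs}[1]{(\!(#1)\!)}
\DeclareMathOperator{\Supp}{Supp}\DeclareMathOperator{\lt}{lt}
\DeclareMathOperator{\dcl}{dcl}\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\dist}{dist}\DeclareMathOperator{\ev}{ev}

\title[Quasianalytic systems and truncation-closed embeddings]{Quasianalytic
systems and truncation-closed embeddings of o-minimal fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Freni described the $T$-$\lambda$-spherical completions of o-minimal fields as
bounded Hahn fields, compatibly with truncation, with the exponential, and with
a given serial reduct. Over the reals, his theorem covers the reducts of
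$\bR_{an}$.

We prove this structure theorem for every truncation-closed quasianalytic system
of definable germs, over any o-minimal field. We also show that every
generalized quasianalytic algebra gives a serial structure, which answers a
question of Freni. It follows that the surreal numbers are an elementary
extension of an o-minimal structure defining the Gamma and zeta functions, and
that every model of its theory has an initial elementary embedding in them.

The corresponding embedding theorems for arbitrary power-bounded structures are
false. We construct a reduct of $\bR_{an^*}$ for which they fail under every
functorial interpretation on Hahn fields and under every interpretation on $\No$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation and background}

Let $\bK$ be an ordered field and $\fM$ a multiplicative ordered abelian group.
The Hahn field $\bK\hs{\fM}$ consists of the series $f=\sum f_\fm\fm$ with
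reverse well-ordered support, and $\bK\hs{\fM}_\lambda$ of those with fewer than
$\lambda$ terms. The \emph{truncations} of $f$ are $f$ itself and the series
$f|\fm=\sum_{\fn>\fm}f_\fn\fn$. If $\bK$ carries an o-minimal structure, two
questions arise.
\begin{enumerate}[label=(Q\arabic*)]
\item Do the asymptotic expansions of definable functions make fields of series
into elementary extensions of $\bK$?
\item If so, do other elementary extensions of $\bK$ embed in these fields with
truncation-closed image?
\end{enumerate}
In the presence of an exponential one also asks for the following conditions of
Ressayre \cite{Re} and Schmeling \cite{Sch}.
\begin{itemize}
\item[(D)] $\Supp(\log\fm)>1$ for every monomial $\fm$.
\item[(T4)] If $\fm_{n+1}\in\Supp(\log\fm_n)$ for all $n\in\bN$, then for all
large $n$ the last term of $\log\fm_n$ exists and is $\pm\fm_{n+1}$.
\end{itemize}

Mourgues and Ressayre \cite{MR,Re} answered (Q2) for real closed fields and real
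closed exponential fields. For $\bR_{an}$, (Q1) was answered in \cite{DMM}; see
\cite{CL} for general Weierstrass systems. Fornasiero \cite{Fo} and Ehrlich and
Kaplan \cite{EK} embedded the models of the corresponding exponential theories
as initial subfields of the surreal numbers $\No$.

Freni \cite[Thm.~C]{Fr2} gave a common framework for these results. He calls a
power-bounded structure \emph{serial} if, roughly, its basic functions have
generalized power series expansions which answer (Q1) for every $\fM$. Given a
serial reduct whose series are closed under truncation, he identifies the
$T$-$\lambda$-spherical completions of \cite{Fr1} with fields
$\bK\hs{\fM}_\lambda$, in a way that answers (Q2) and gives (D) and (T4). His
examples of serial structures are the real closed fields and the reducts of
$\bR_{an}$. He asks whether the structure $\bR_\cA$ generated by a generalized
quasianalytic algebra (GQA) of Rolin and Servi \cite{RS} is always serial
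\cite[Question~3.13]{Fr2}, and he suggests extending the theory to other
power-bounded structures.

Two earlier results go in this direction. Van den Dries and Speissegger
\cite[Prop.~10.4]{DS00} treat multisummable series when $\fM$ has finitely many
archimedean classes. Rolin, Servi and Speissegger \cite{RSS24} embed the Hardy
field of $\bR_{\cA,\exp}$ in the transseries, when $\cA=an^*$ or $\cA$ is
truncation-closed and has natural supports.

We answer Freni's question positively and extend his theorem to the
quasianalytic setting. We then show that it has no extension to all
power-bounded structures.

\subsection{Setting and main results}

Let $\bK$ be an o-minimal expansion of a real closed field, with theory $T$. An
elementary extension of $\bK$ is \emph{tame} if the convex hull of $\bK$ in it
has residue field $\bK$.

A \emph{quasianalytic system} $\cA$ over $\bK$ is a family of definable germs,
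each determined by a generalized power series, that is closed under a few formal
operations (Definition~\ref{def:system}). The axioms are local, and they include
neither Weierstrass division nor any condition on Hahn fields. The germs of a GQA
form such a system. So do all the smooth germs definable in an \emph{arbitrary}
polynomially bounded reduct of $\bK$.

\begin{thmA}[\ref{thm:hahn} and \ref{cor:serial}]\label{A}
\leavevmode
\begin{enumerate}
\item Let $\bK$ be power-bounded with field of exponents $\Lambda$, and let $\cA$
be a quasianalytic system over $\bK$. For every ordered $\Lambda$-vector space
$\fM$, the ordered field $\bK\hs{\fM}$ expands to an elementary extension of
$\bK$ in which each germ of $\cA$ acts by its series.
\item For every GQA $\cA$, the structure $\bR_\cA$ is interdefinable with a
serial structure.
\end{enumerate}
\end{thmA}

Call $\cA$ \emph{truncation-closed} if its series can be truncated in each
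variable. An \emph{$\cA$-isomorphism} onto a field of series is an isomorphism of
ordered fields over $\bK$ under which each germ acts by its series. The next
theorem makes no assumption on the growth of definable functions.

\begin{thmA}[\ref{thm:main}]\label{B}
Let $\cA$ be a truncation-closed quasianalytic system over $\bK$ and $\bE$ a
proper tame extension of $\bK$. Let $\lambda>|T|$ be a regular cardinal such that
$\bE$ has no strictly monotone sequence of length $\lambda$, and let
$\bE_\lambda$ be the $T$-$\lambda$-spherical completion of $\bE$.

Then for some $\fM$ there is an $\cA$-isomorphism
$\eta:\bE_\lambda\to\bK\hs{\fM}_\lambda$ such that $\eta(\bE)$ is
truncation-closed. If $T$ defines an exponential, $\eta$ can be chosen so that
the transported logarithm satisfies \textup{(D)} and \textup{(T4)}.
\end{thmA}

\begin{thmA}[\ref{cor:No}]\label{C}
Let $\cA$ be a GQA containing the germ of $\exp$ at $0$. With Gonshor's
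exponential and the action of the series of $\cA$, the field $\No$ is an
elementary extension of $\bR_{\cA,\exp}$. If $\cA$ is truncation-closed, every
model of $\Th(\bR_{\cA,\exp})$ has an initial elementary embedding in $\No$.
\end{thmA}

The standard GQAs are truncation-closed \cite[Sec.~3]{RSS24}. They include the
convergent generalized power series $an^*$ \cite{DS98}, the multisummable series
\cite{DS00} and the quasianalytic Denjoy--Carleman classes \cite{RSW}. They also
include the class $\cG^*$ of \cite{RSS22}, for which $\bR_{\cG^*,\exp}$ defines
$\Gamma$ on $(0,\infty)$ and $\zeta$ on $(1,\infty)$. The language in
Theorem~\ref{C} names all real numbers, as in \cite{Fo,EK}. For reducts of
$\bR_{an}$, \cite[Cor.~5.14]{Fr2} does not need these constants.

One would like to have such embeddings for every power-bounded structure, if
necessary with an interpretation that does not come from power series. This is
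impossible.

\begin{thmA}[Section~\ref{sec:counter}]\label{D}
There are a function $z_1$ definable in $\bR_{an^*}$ and a function $z_2$
definable in $\bR_{an,\exp}$ such that the structures
\[\cS_1=(\bR,+,\cdot,<,z_1),\qquad \cS_2=(\bR,+,\cdot,<,\exp,z_2)\]
have the following properties.
\begin{enumerate}
\item $\cS_1$ is polynomially bounded with field of exponents $\bQ$. Suppose that
the ordered fields $\bR\hs{\fM}$, for $\fM$ divisible, are expanded to elementary
extensions of $\cS_1$ so that embeddings of ordered groups induce elementary
embeddings. Then some elementary extension of $\cS_1$ has no truncation-closed
elementary embedding over $\bR$ in any of them.
\item Let $i\in\{1,2\}$. However the ordered field $\No$ is expanded to a model of
$\Th(\cS_i)$, some model of $\Th(\cS_i)$ has no initial elementary embedding in it.
\end{enumerate}
\end{thmA}

Corollary~5.14 of \cite{Fr2} concerns reducts of $\bR_{an}$ expanded by $\exp$.
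The structure $\cS_2$ shows that statement (C2) in the introduction of that paper
must be read in this sense: it fails for general reducts of $\bR_{an,\exp}$ in the
sense of definability. We do not obtain an intrinsic description of the
power-bounded structures that do admit the embeddings.

\subsection{Structure of the paper}

Section~\ref{sec:systems} introduces quasianalytic systems and proves the
normalization result that replaces Weierstrass preparation.
Section~\ref{sec:dev} uses it to extend partial embeddings in Hahn fields, and
proves Theorem~\ref{A}. Section~\ref{sec:short} writes $\bE_\lambda$ as a union of
models without long monotone sequences; this is what bounds the lengths of the
series. Theorems~\ref{B} and \ref{C} are proved in Section~\ref{sec:MR}.
Section~\ref{sec:counter} proves Theorem~\ref{D} and can be read independently.

\section{Quasianalytic systems and their series}\label{sec:systems}

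Fix an o-minimal field $\bK$, a subfield $\Lambda$ of its field of exponents, and
a semiring $A$ equal to $\bN$ or to $\Lambda^{\ge0}$. In a tame extension, or in a
Hahn field over $\bK$, we write $\cO$ for the convex hull of $\bK$ and $\co$ for
its maximal ideal. The associated valuation is $v$, and $\preceq,\prec,\asymp$ are
the dominance relations.

\subsection{Definition and examples}

For $X=(X_1,\dots,X_m)$ and $Y=(Y_1,\dots,Y_n)$, let $\bK[[X^A,Y]]$ be the ring of
series whose exponents form a well partially ordered subset of $A^m\times\bN^n$.

\begin{definition}\label{def:system}
A \emph{quasianalytic system} $\cA$ consists of $\bK$-algebras $\cA_{m,n}$ of germs
at the origin of definable functions on $(\bK^{>0})^m\times\bK^n$, with injective
$\bK$-algebra homomorphisms $f\mapsto\hat f\in\bK[[X^A,Y]]$. We write
$\hat\cA_{m,n}$ for the image and $f(0)$ for the constant term of $\hat f$, and we
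require the following.
\begin{enumerate}[label=(A\arabic*)]
\item $|f-f(0)|$ is arbitrarily small on small neighbourhoods of the origin. The
germs $x^\alpha$, $y_j$ and $(1+y_j)^r$, for $\alpha\in A^m$ and $r\in\Lambda$,
belong to $\cA_{m,n}$ and have the usual series.
\item Let $f\in\cA_{m,n}$, $\alpha_i\in A^{m'}\setminus\{0\}$ and
$g_i,h_j\in\cA_{m',n'}$, with $g_i(0)>0$ and $h_j(0)=0$. Then
$f(x^{\alpha_1}g_1,\dots,x^{\alpha_m}g_m,h_1,\dots,h_n)\in\cA_{m',n'}$, and its
series is obtained by formal substitution.
\item If $G\in\bK[[X^A,Y]]$, $\alpha\in A^m$ and $X^\alpha G\in\hat\cA_{m,n}$, then
$G\in\hat\cA_{m,n}$.
\item $\hat\cA_{m,n}$ is closed under each $\partial/\partial Y_j$. If
$F\in\hat\cA_{m,n}$ and $F(0)=0\ne(\partial F/\partial Y_n)(0)$, then the formal
implicit function $Y_n=H$ defined by $F=0$ lies in $\hat\cA_{m,n-1}$.
\end{enumerate}
The system is \emph{truncation-closed} if, for all $F\in\hat\cA_{m,n}$, $i\le m$ and
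$\gamma\in A$, the sum of the terms of $F$ in which $X_i$ has exponent at least
$\gamma$ lies in $\hat\cA_{m,n}$.
\end{definition}

In a tame extension, a germ $f\in\cA_{m,n}$ defines a function
$(\co^{>0})^m\times\co^n\to f(0)+\co$. If $\fM$ is an ordered $\Lambda$-vector
space, $\hat f$ defines such a function in $\bK\hs{\fM}$: write each positive
argument as $\fm(c+\varepsilon)$, with $c\in\bK^{>0}$ and $\varepsilon\in\co$,
expand its powers by the binomial series, and substitute. An
\emph{$\cA$-embedding} is an embedding of ordered fields over $\bK$ that commutes
with these functions.

\begin{example}\label{ex:GQA}
The germs of a GQA form a quasianalytic system over every o-minimal expansion of
$\bR_\cA$. Here $\Lambda$ is the field generated by the exponents that occur, and
$A=\bN$ if they are all integers. Axioms (A1), (A3) and (A4) follow from
\cite[1.15 and 1.17]{RS}. A substitution as in (A2) is a composition of
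ramifications, blow-up charts and substitutions in the $y$-variables, so it is
covered by \cite[1.15]{RS}; compare \cite[Lem.~1.19]{RS}. The weakly smooth classes
of Gu\'enet \cite{Gu} satisfy the same local axioms and give further examples.
\end{example}

\begin{example}
Let $\bK_0$ be any polynomially bounded reduct of $\bK$ expanding the field, let
$\Lambda$ be its field of exponents, and let $A=\bN$. Consider the
$\bK_0$-definable germs at $0\in\bK^{m+n}$ that have a $C^k$ representative for
every $k$. With their Taylor series, their restrictions form a truncation-closed
quasianalytic system.

Indeed, if $\hat f=0$, then $\sup_{|x|\le t}|f(x)|$ is $O(t^k)$ for all $k$, so it
vanishes for small $t$. Hence $f\mapsto\hat f$ is injective. If $X_1$ divides
$\hat f$, it follows that $f$ vanishes on $x_1=0$, and division by $x_1$ costs
only one derivative. This gives (A3). The other axioms follow from the chain rule
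and the implicit function theorem. Truncating amounts to subtracting a Taylor
polynomial in one variable.
\end{example}

\subsection{Series with monomial parameters}

Fix a quasianalytic system $\cA$ and a tame extension $\bE$. A \emph{group of
monomials} in $\bE$ is a $\Lambda$-subspace $\fN$ of $\bE^{>0}$ on which $v$ is
injective. It is \emph{full} if $v(\fN)=v(\bE^{\times})$. The positive units of
$\cO$ form a $\Lambda$-subspace, so every group of monomials is contained in a full
one. If $x\asymp\fn\in\fN$, the \emph{leading term} $\lt(x)$ is the element $c\fn$,
with $c\in\bK$, such that $x-c\fn\prec\fn$.

We need a standard lemma on cones.

\begin{lemma}\label{lem:cone}
Let $\fp_1,\dots,\fp_k\le1$ be in $\fN$. There is a tuple $\fq$ in $\fN^{<1}$,
linearly independent over the field generated by $A$, such that each $\fp_i$ equals
$\fq^\alpha$ for a tuple $\alpha$ from $A$.
\end{lemma}
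\begin{proof}
It suffices to obtain nonnegative exponents in that field; if $A=\bN$ we then
replace the entries of $\fq$ by suitable roots. Suppose $\fq$ works for the earlier
elements and $\fp<1$ is the next one. If $\fp$ is independent of $\fq$, adjoin it.
Otherwise $\fp=\fq^\beta$. If some $\beta_j<0$, then some $\beta_i>0$; put
$\fu=\fq_i^{\beta_i}\fq_j^{\beta_j}\ne1$. Replace $\fq_i$ by $\fu$ if $\fu<1$, and
$\fq_j$ by $\fu^{-1}$ if $\fu>1$. The old entries are products of nonnegative powers
of the new ones, and $\fp$ now has fewer nonzero exponents. So this process stops.
\end{proof}

\begin{definition}
Let $\cB_n(\fN)$ be the set of series
\[F=\fn\,\hat f(\fm,Y)\in\bK[[Y_1,\dots,Y_n]]\hs{\fN},\]
where $\fn\in\fN$, $f\in\cA_{m,n}$ and $\fm\in(\fN^{<1})^m$. Supports and truncations
of $F$ refer to $\fN$. Call $F$ \emph{bounded} if $\Supp F\le1$, and then let
$\bar F\in\bK[[Y]]$ be the coefficient of $1$. A bounded $F$ is \emph{infinitesimal}
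if $\bar F(0)=0$, and a \emph{unit} otherwise. A series is \emph{normal} if it is
zero or a monomial times a unit.
\end{definition}

These are weakly restricted power series in the sense of \cite{Fr2}, so they can be
evaluated at infinitesimal tuples of $\bK\hs{\fN}$. We now evaluate them in $\bE$.
For fields of germs and $n=0$, a version of the next lemma is in
\cite[Sec.~3]{RSS24}.

\begin{lemma}\label{lem:B}
\leavevmode
\begin{enumerate}
\item $\cB_n(\fN)$ is a ring. For $y\in\co^n$ in $\bE$, the element
$F(y):=\fn f(\fm,y)$ depends only on the series $F$, and $F\mapsto F(y)$ is a ring
homomorphism. If $F$ is bounded, then $F(y)\in\bar F(0)+\co$.
\item These rings are closed under substitution of infinitesimal series, and
substitution commutes with evaluation. They are closed under partial derivatives and
inverses of units. If $F(Z,W)$ is infinitesimal and $\partial F/\partial W$ is a unit,
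they contain an infinitesimal $H(Z)$ with $F(Z,H(Z))=0$.
\item If $\cA$ is truncation-closed, so is $\cB_n(\fN)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We claim that finitely many expressions $\fn f(\fm,y)$ with bounded series can be
rewritten as $g(\fq,y)$, with $g$ in $\cA$ and one independent tuple $\fq$, without
changing the series or the functions. By Lemma~\ref{lem:cone} and (A2) it is enough
to treat one expression, and we may assume that $\fm$ is independent. No terms then
cancel, so $\fn\fm^\alpha\le1$ for every $X$-exponent $\alpha$ of $\hat f$. Apply
Lemma~\ref{lem:cone} to the entries of $\fm$, to $\min(\fn,\fn^{-1})$, and to the
$\fn\fm^\alpha$ for the finitely many minimal $\alpha$. By (A2), we get
$f(\fm,y)=f_1(\fq,y)$ and $\fn=\fq^{\pm\beta}$ with $\beta$ a tuple from $A$. If the
sign is $+$, take $g=x^\beta f_1$. If it is $-$, the independence of $\fq$ shows that
$X^\beta$ divides $\hat f_1$, and (A3) gives $g$. This proves the claim.

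Any finitely many series become bounded after division by one monomial. If
$\hat g(\fq,Y)=0$ with $\fq$ independent, then $\hat g=0$, so $g=0$. Also, the
coefficient of $1$ in $\hat g(\fq,Y)$ is $\hat g(0,Y)$. Thus (1) and (2) follow from
the claim and (A1), (A2), (A4).

For (3), fix $\fu\in\fN$. The $X$-exponents $\alpha$ of $\hat f$ with
$\fn\fm^\alpha\le\fu$ are those lying above one of finitely many exponents. For each
$\beta$, the part of $\hat f$ with $X$-exponents $\ge\beta$ lies in $\hat\cA_{m,n}$.
By inclusion and exclusion, $F-F|\fu\in\cB_n(\fN)$.
\end{proof}

For a subset $S$ of $\bE$ or of $\bK\hs{\fN}$, let $\langle S\rangle_\fN$ be the
smallest subring that contains $S$ and contains $F(a)$ whenever $n\ge0$,
$F\in\cB_n(\fN)$ and $a$ is an infinitesimal tuple from the subring.

\subsection{Truncations}

The first lemma is a form of the truncation theorems of van den Dries \cite{vdD14} and
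Freni \cite[Thms.~A and B]{Fr2}. We include the proof of the case we use.

\begin{lemma}\label{lem:tc}
If $\cA$ and $S\subseteq\bK\hs{\fN}$ are truncation-closed, so is
$\langle S\rangle_\fN$.
\end{lemma}
\begin{proof}
Let $C$ be the set of series all of whose truncations lie in $\langle S\rangle_\fN$.
It is truncation-closed and contains $S$ and $\cB_0(\fN)$. It is a ring, because a
truncation of $fg$ is a finite sum of products of differences of truncations of $f$
and of $g$ \cite[Lem.~3.3]{MR}.

We show that $F(a)\in C$ for $F\in\cB_n(\fN)$ and $a\in(C\cap\co)^n$, by induction on
the reverse order type of $R=\bigcup_i\Supp a_i$. If $R$ is empty, then
$F(a)\in\cB_0(\fN)$. Otherwise fix $\fu\in\fN$. Write $F=F_1+F_2$, where $F_1$ is the
truncation of $F$ to the monomials $\fn$ such that $\fn\fr^k>\fu$ for all $\fr\in R$
and $k\in\bN$. Then $F_1(a)|\fu=F_1(a)\in\langle S\rangle_\fN$. If $F_2\ne0$, its
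leading monomial $\fd$ satisfies $\fd\fr^N\le\fu$ for some $\fr\in R$ and $N$. With
$a'=a|\fr$, Taylor's formula gives
\[F_2(a)|\fu=\Big(\sum_{|k|<N}\frac{\partial^kF_2(a')}{k!}(a-a')^k\Big)\Big|\fu .\]
The finite sum lies in $C$ by induction. Hence $F(a)|\fu\in\langle S\rangle_\fN$.
\end{proof}

New monomials create no new series in the old monomials.

\begin{lemma}\label{lem:descent}
If $\fN\subseteq\fN'$ and $S\subseteq\bK\hs{\fN}$, then
$\langle S\rangle_{\fN'}\cap\bK\hs{\fN}=\langle S\rangle_\fN$.
\end{lemma}
\begin{proof}
We may assume $\fN\ne\{1\}$. For finite $P\subseteq\fN'^{<1}$, write $\fm\le_P\fn$ if
$\fm/\fn$ is a product of an element of $\fN^{\le1}$ and nonnegative powers of
elements of $P$. Let $H_P\subseteq\bK\hs{\fN'}$ be the ring of series whose support is
reverse well partially ordered by $\le_P$. These rings increase with $P$.

There is a $\Lambda$-linear retraction $\sigma:\fN'\to\fN$ with $\sigma(P)<1$, since a
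finite system of strict linear inequalities over $\fN$ that is solvable in $\fN'$ is
solvable in $\fN$. Any such $\sigma$ is strictly increasing for $\le_P$. It therefore
extends termwise to a ring homomorphism $H_P\to\bK\hs{\fN}$ that preserves the sums of
families summable in $H_P$.

Let $D$ be the set of series $g$ for which there is $P$ with $g\in H_P$ and
$\sigma g\in\langle S\rangle_\fN$ for all such $\sigma$. It is a ring containing $S$.
Let $g\in(D\cap\co)^n$ and $F=\fn\hat f(\fm,Y)\in\cB_n(\fN')$. Choose $P$ that works for
all the $g_i$. Enlarge it by the entries of $\fm$ and by the finitely many
$\le_P$-maximal elements of the supports of the $g_i$. These supports are then $<_P1$,
so $F(g)\in H_P$ and
\[\sigma(F(g))=\sigma(\fn)\hat f(\sigma\fm,\sigma g)\in\langle S\rangle_\fN .\]
Thus $\langle S\rangle_{\fN'}\subseteq D$. If $g\in D\cap\bK\hs{\fN}$, then
$g=\sigma g\in\langle S\rangle_\fN$.
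\end{proof}

\subsection{Normalization}

The algebras $\cA_{m,n}$ are not assumed to be Noetherian. A finiteness statement for
formal series, in the spirit of the strong Noetherian property of \cite{CL}, is enough
for us.

\begin{lemma}\label{lem:noeth}
Let $R=\bK[[Z_1,\dots,Z_n]]$. Let $(F_k)_{k\in\bN}$ be series in $R\hs{\fN}$ whose
supports lie in one reverse well-ordered set. The $R\hs{\fN^{\le1}}$-module that they
generate is generated by finitely many of them.
\end{lemma}
\begin{proof}
It suffices to show that the module is finitely generated. At stage $r\ge0$, suppose it
is generated by elements $G_i=\fd_i(g_i+\varepsilon_i)$, $1\le i\le r$, together with a
family as in the statement, still denoted $(F_k)$. Here $g_i\in R$,
$\Supp\varepsilon_i<1$, and $\Supp F_k\le\fd_i$ for all $i,k$.

Let $J$ be a $\bK$-linear complement in $R$ of the ideal $(g_1,\dots,g_r)$. Choose
$\bK$-linear maps $\rho_i:R\to R$ and $\rho:R\to J$ with
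$g=\sum_i\rho_i(g)g_i+\rho(g)$, and apply them to series coefficientwise. Put
$\Phi=\sum_i\varepsilon_i\rho_i$ and $F_k'=\sum_{l\ge0}(-\Phi)^lF_k$. By Neumann's lemma
these sums exist, and their supports lie in one reverse well-ordered set, bounded above
by each $\fd_i$. We have
\[F_k=F_k'+\Phi F_k'=\sum_i\fd_i^{-1}\rho_i(F_k')\,G_i+\rho(F_k').\]
So we may replace each $F_k$ by $\rho(F'_k)$. If these all vanish, we are done.
Otherwise let $G_{r+1}$ be one with the largest leading monomial. Its leading
coefficient $g_{r+1}$ lies outside $(g_1,\dots,g_r)$. As $R$ is Noetherian, the process
stops.
\end{proof}

A subfield $\bF\subseteq\bE$ is \emph{$\fN$-closed} if $\langle\bF\rangle_\fN=\bF$ and
$v(\bF^\times)=v(\fN)$. A \emph{chart} at $a\in(\bF\cap\co)^n$ is a pair $(G,b)$, where
$G$ is an $n$-tuple of infinitesimal series in $\cB_n(\fN)$, $b\in(\bF\cap\co)^n$ and
$G(b)=a$.

The proof below uses the reduction of order by a Tschirnhaus transformation, as in
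\cite{BM,RSW,Ra,RS}. It is short because the monomials are treated as coefficients.

\begin{proposition}\label{prop:normal}
Let $\bF$ be $\fN$-closed and $a\in(\bF\cap\co)^n$.
\begin{enumerate}
\item Given finitely many $F\in\cB_n(\fN)$, there is a chart $(G,b)$ at $a$ such that all
the $F\circ G$ are normal.
\item Let $y\in\co$ be such that every nonzero element of $y-\bF$ has valuation in
$v(\fN)$. Given finitely many $F\in\cB_{n+1}(\fN)$, there are a chart $(G,b)$ at $a$, an
infinitesimal $H\in\cB_n(\fN)$, an element $\fp\in\fN^{\le1}\cup\{0\}$ and
$y'\in\co\cap(\bF y+\bF)$, such that $y=H(b)+\fp y'$ and all the series
$F(G(Z),H(Z)+\fp W)$ are normal.
\end{enumerate}
\end{proposition}
\begin{proof}
Statement (1) is clear for $n=0$. Statement (2) for $n$, with $y\in\bF$, gives (1) for
$n+1$. So we deduce (2) from (1) for the same $n$. The substitutions in (2) are closed
under composition and preserve normality, and $y'$ inherits the hypothesis on $y$. We
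may thus treat one series $F$ and substitute repeatedly.

Write $F=\sum_kF_k(Z)W^k$, with $F_k\in\cB_n(\fN)$ by Lemma~\ref{lem:B}.
Lemma~\ref{lem:noeth} gives finitely many $F_k$ that generate the others with bounded
coefficients, and these relations survive substitution. By (1) we may assume that the
generators are normal. If they all vanish, then $F=0$. Otherwise divide $F$ by the
largest of their leading monomials. Then $F$ is bounded and $\bar F(0,W)$ has finite
order $d$.

We argue by induction on $d$. If $d=0$, then $F$ is a unit. Let $d>0$. By
Lemma~\ref{lem:B} there is an infinitesimal $H$ with $(\partial_W^{d-1}F)(Z,H)=0$. After
substituting $H+W$ for $W$, we have $F_{d-1}=0$. By (1) we may also assume that
$F_0,\dots,F_{d-2}$ are normal. Neither step changes $\bar F(0,W)$, so $F_d$ is a unit.

If now $y=0$, take $\fp=0$; the resulting series $F_0$ is normal. Otherwise
$y=\fp(c+y')$ with $\fp\in\fN^{<1}$, $c\in\bK^\times$ and $y'\in\co$. Let $\fd$ be the
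largest leading monomial of the $F_k\fp^k$ with $k\le d$, so that $\fd\ge\fp^d$. The
series
\[U=\fd^{-1}F(Z,\fp(c+W))\]
is bounded. We have $\bar U(0,W)=P(c+W)$ for a nonzero polynomial $P$ of degree at most
$d$ with no term of degree $d-1$. Since $c\ne0$, it is not a root of $P$ of multiplicity
$d$. Hence the order has dropped.
\end{proof}

\section{Developments and serial structures}\label{sec:dev}

This section proves an analogue of Kaplansky's embedding theorem \cite{Kap} for
quasianalytic systems, and deduces Theorem~\ref{A}.

\subsection{Extending developments}

\begin{definition}
A \emph{development} in $\bE$ is a triple $(\bF,\fN,\eta)$, where $\fN$ is a group of
monomials, $\bF$ is $\fN$-closed, and $\eta:\bF\to\bK\hs{\fN}$ is a field embedding that
preserves leading terms and satisfies
\[\eta(F(a))=F(\eta a)\qquad(F\in\cB_n(\fN),\ a\in(\bF\cap\co)^n).\]
It is \emph{truncation-closed} if $\eta(\bF)$ is.
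\end{definition}

The name is adapted from \cite{DKKL}. Unions of chains of developments are developments.
For $S\subseteq\bF$, the map $\eta$ sends $\langle S\rangle_\fN$ onto
$\langle\eta S\rangle_\fN$, and it is determined there by its values on $S$. By
Lemma~\ref{lem:B}, each $\fN$ has a least development, which sends the value of
$F\in\cB_0(\fN)$ to $F$.

If $\bF=\bE$, then $\eta$ is an $\cA$-embedding. Indeed, for
$x_i=\fm_i(c_i+\varepsilon_i)$, axiom (A2) gives $f(x,y)=F(\varepsilon,y)$ with
$F=\hat f(\fm(c+Z),Y)$. In the same way $\eta$ commutes with $\Lambda$-powers.

\begin{lemma}\label{lem:imm}
Let $(\bF,\fN,\eta)$ be a development, $x\in\bE\setminus\bF$ and $x^*\in\bK\hs{\fN}$.
Suppose that $v(x-e)\in v(\fN)$ and $\lt(x-e)=\lt(x^*-\eta e)$ for all $e\in\bF$. Then
$\eta$ extends to a development on $\langle\bF\cup\{x\}\rangle_\fN$ that sends $x$ to
$x^*$.
\end{lemma}
\begin{proof}
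Call $y=(x-e)/\fm$ a \emph{coordinate} if $e\in\bF$, $\fm\in\fN$ and $y\in\co$, and put
$y^*=(x^*-\eta e)/\fm\in\co$. Coordinates exist: take $e=\lt(x)$ and its monomial. Let
$\bF'$ be the set of elements $F(a,y)$, where $F\in\cB_{n+1}(\fN)$, $a\in(\bF\cap\co)^n$
and $y$ is a coordinate. If $y_1,y_2$ are coordinates with $\fm_2\le\fm_1$, then
\[y_1=\frac{e_2-e_1}{\fm_1}+\frac{\fm_2}{\fm_1}\,y_2,
\qquad \frac{e_2-e_1}{\fm_1}\in\bF\cap\co,\]
and the corresponding identity holds for $y_1^*,y_2^*$. So finitely many expressions
$F(a,y)$ can be rewritten with the same $(a,y)$, without changing $F(\eta a,y^*)$. In
particular $\bF'$ is a ring. It contains $\bF$ and $x$.

By Proposition~\ref{prop:normal}(2) we can also make all the $F$ normal. Here $\fp\ne0$
because $y\notin\bF$. Thus $y'$ is again a coordinate and $y^*=H(\eta b)+\fp y'^*$, so
the values $F(\eta a,y^*)$ are again unchanged.

For normal $F$, the elements $F(a,y)$ and $F(\eta a,y^*)$ are both zero or have the same
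leading term. Therefore $F(a,y)\mapsto F(\eta a,y^*)$ is a well-defined ring embedding
that preserves leading terms and extends $\eta$. A nonzero normal series is invertible,
and a normal series with infinitesimal value is infinitesimal. By Lemma~\ref{lem:B}(2),
$\bF'$ is an $\fN$-closed field and the embedding is a development.
\end{proof}

\begin{corollary}\label{cor:imm}
Let $(\bF,\fN,\eta)$ be a development and $x\in\bE\setminus\bF$, with
$v(x-\bF)\subseteq v(\fN)$. Then $\eta$ extends to a development on
$\langle\bF\cup\{x\}\rangle_\fN$. If $\cA$ and $\eta$ are truncation-closed, the
extension can be chosen truncation-closed.
\end{corollary}
\begin{proof}
For $e\in\bF$ let $\fd_e\in\fN$ satisfy $\fd_e\asymp x-e$. There is no least $\fd_e$, as
$e+\lt(x-e)$ is a better approximation than $e$. If $\fd_{e'}<\fd_e$, then
$\lt(\eta e'-\eta e)=\lt(x-e)$. Hence the series $(\eta e)|\fd_e$ are truncations of one
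another, and their union $x^*$ satisfies the hypothesis of Lemma~\ref{lem:imm}. Each
proper truncation of $x^*$ is a truncation of some $\eta e$. The last assertion now
follows from Lemma~\ref{lem:tc}.
\end{proof}

\begin{lemma}\label{lem:val}
Suppose $\cA$ is truncation-closed. Let $(\bF,\fN,\eta)$ be a truncation-closed
development and $\fN'\supseteq\fN$ a group of monomials. Then $\eta$ extends to a
truncation-closed development $(\langle\bF\rangle_{\fN'},\fN',\eta')$.
\end{lemma}
\begin{proof}
Consider the sets $S\subseteq\bF$ such that $\eta S$ is truncation-closed and $\eta|_S$
extends to a development $(\bF',\fN',\eta')$ with $\bF'=\langle S\rangle_{\fN'}$. The
empty set is one. Since $\eta'$ is unique, Zorn's lemma gives a maximal $S$. The maps
$\eta$ and $\eta'$ agree on $\langle S\rangle_\fN$. So Lemma~\ref{lem:tc} shows that
$S=\langle S\rangle_\fN$, and also that $\eta'$ is truncation-closed.

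Suppose $S\ne\bF$, and choose $x\in\bF\setminus S$ with $\eta x$ as short as possible.
Then $\eta x$ has no last term, and its proper truncations lie in $\eta S$. By
Lemma~\ref{lem:descent}, $\eta x\notin\eta'\bF'$.

Let $e\in\bF'$. As $\eta x$ is not a truncation of $\eta'e$, it has a proper truncation
$\eta x_0$, with $x_0\in S$, such that $\eta x-\eta x_0\prec\eta x_0-\eta'e$. Both $\eta$
and $\eta'$ preserve leading terms. Hence $x-x_0\prec x_0-e$, so $x\ne e$ and
\[\lt(x-e)=\lt(x_0-e)=\lt(\eta x-\eta'e).\]
By Lemma~\ref{lem:imm} we can add $x$ to $S$, a contradiction.
\end{proof}

\subsection{Hahn fields as elementary extensions}

\begin{fact}\label{fact:max}
Let $\bK$ be power-bounded, and let $\fM$ be an ordered vector space over its field of
exponents. Then $\bK$ has a spherically complete tame extension in which $\fM$ is a full
group of monomials.
\end{fact}

Indeed, by compactness $\fM$ embeds, as a vector space, in the positive elements of an
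elementary extension with $\fM^{>1}>\bK$. By the residue-valuation property
\cite{DS00,Ty}, $\dcl(\bK\cup\fM)$ has residue field $\bK$ and value group $v(\fM)$; see
\cite[Sec.~4]{Fr2}. It has a spherically complete immediate elementary extension by
\cite[Cor.~1.12]{Ka}.

\begin{theorem}\label{thm:hahn}
Every tame extension $\bE$ with a full group of monomials $\fM$ has an $\cA$-embedding in
$\bK\hs{\fM}$ that fixes $\fM$. If $\bK$ and $\fM$ are as in Fact~\ref{fact:max}, then
$\bK\hs{\fM}$ expands to an elementary extension of $\bK$ in which the germs of $\cA$ and
the $\Lambda$-powers are given by their series.
\end{theorem}
\begin{proof}
By Corollary~\ref{cor:imm}, a maximal development with group $\fM$ is defined on all of
$\bE$. The field $\bK\hs{\fM}$ is an immediate extension of its image. For the extension
in Fact~\ref{fact:max} the development is therefore onto, and we transport the structure
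along it.
\end{proof}

Suppose the universe of $\bK$ is $\bR$. Call a definable set $Z\subseteq\bR^n$
\emph{$\cA$-semianalytic} if, for all $a\in\bR^n$ and $\sigma\in\{-1,0,1\}^n$, the
condition $a+\sigma x\in Z$ on small $x\in(\bR^{>0})^n$ depends only on the signs of
finitely many germs in $\cA_{n,0}$. Say that $\cA$ \emph{generates} $\bK$ if every bounded
definable set is a projection of a bounded $\cA$-semianalytic set.

\begin{lemma}\label{lem:elem}
If $\cA$ generates $\bK$, every $\cA$-embedding between elementary extensions of $\bK$ is
elementary. In particular, the expansions in Theorem~\ref{thm:hahn} are then unique, and
embeddings of the ordered vector spaces $\fM$ induce elementary embeddings.
\end{lemma}
\begin{proof}
Such an embedding preserves bounded $\cA$-semianalytic sets, as one sees at the standard
part of a point. So it maps each bounded definable set into the set defined by the same
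formula. Every definable set is a finite union of images of bounded definable sets under
inversion of some coordinates. Hence the same holds for all definable sets.
\end{proof}

\begin{fact}[{\cite[Thms.~A and B and their proofs]{RS}}]\label{fact:RS}
Let $\cA$ be a GQA, with $\Lambda$ as in Example~\ref{ex:GQA}. Then $\bR_\cA$ is o-minimal
and polynomially bounded with field of exponents $\Lambda$, and the germs of $\cA$ generate
it. After symbols for $1/x$ and the roots are added, it eliminates quantifiers and its
definable functions are piecewise given by terms.
\end{fact}

\begin{corollary}\label{cor:serial}
For every GQA $\cA$, the structure $(\bR_\cA,x^{-1},(\sqrt[n]{x})_{n>0})$ is serial in the
sense of \cite[Def.~3.3]{Fr2}.
\end{corollary}
\begin{proof}
As for $\bR_{an}$ in \cite[Sec.~3]{Fr2}, the field operations and roots have their usual
meaning. Let $L(r)$ consist of the functions of $\cA_{n,0,r}$, restricted to the open box
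of polyradius $r$. We check the four axioms. Axiom (S1) says that their germs at all points
of the closed box belong to $\cA$; this is part of the definition of a GQA. Axiom (S2) is
closure under $x_i\partial/\partial x_i$, which holds compatibly with the series by
\cite[1.17]{RS}. Axiom (S3), that the theory is piecewise Skolem, follows from
Fact~\ref{fact:RS}.

Axiom (S4) asks that $\bR\hs{\fM}$ be an elementary extension when, near each real point,
each of these functions is interpreted by the series of its germ. This is the
interpretation that the functions have in the elementary extension of
Theorem~\ref{thm:hahn}.
\end{proof}

\section{Short models and \texorpdfstring{$T$-$\lambda$}{T-lambda}-spherical completions}
\label{sec:short}

Let $\lambda>|T|$ be a regular cardinal; in particular it is uncountable. A model of $T$ is
\emph{short} if it has no strictly monotone sequence of length $\lambda$. We write
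$\bF\langle x\rangle$ for $\dcl(\bF\cup\{x\})$, and call a subset of $\lambda$ \emph{large}
if it has cardinality $\lambda$.

\begin{lemma}\label{lem:short1}
If $\bF\models T$ is short, so is every simple extension $\bF\langle x\rangle$.
\end{lemma}
\begin{proof}
Otherwise $x\notin\bF$, and there are a $\emptyset$-definable $f$ and tuples $e_\alpha$ in
$\bF$ such that $(f(e_\alpha,x))_{\alpha<\lambda}$ is strictly increasing. One side of the
cut of $x$ is nonempty and has no element nearest to $x$. As $\bF$ is short, this side has
a subset $D$ of size less than $\lambda$ that approaches the cut. Every $\bF$-definable set
containing $x$ meets $D$.

Let $U$ be large. Call $\gamma\in U$ \emph{central} if, for every $d\in D$, both sets
\[\{\alpha\in U:f(e_\alpha,d)\le f(e_\gamma,d)\},\qquad
\{\alpha\in U:f(e_\alpha,d)\ge f(e_\gamma,d)\}\]
are large. Fix $d$, and suppose the first set is small for $\lambda$ many $\gamma$. Choose
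such indices recursively, each outside the first sets of its predecessors. Their values
$f(e_\gamma,d)$ form a strictly increasing $\lambda$-sequence in $\bF$, which is impossible.
The second set is treated in the same way. Since $|D|<\lambda$, all but fewer than
$\lambda$ elements of $U$ are central.

Given large sets $U_1,\dots,U_k$, choose central elements $\alpha_i,\beta_i\in U_i$ with
$\max_i\alpha_i<\min_i\beta_i$. There are $d\in D$ and $b\in\bF$ such that
$f(e_{\alpha_i},d)<b<f(e_{\beta_i},d)$ for all $i$. The condition $f(e_\alpha,d)<b$ splits
every $U_i$ into two large sets. By iteration, the formula $f(e,d)<b$ has the independence
property. No formula of an o-minimal theory has it \cite[Ch.~5]{vdD98}.
\end{proof}

\begin{lemma}\label{lem:short2}
Let $\bF$ be short and $\bF'=\bF\langle x_i:i<\mu\rangle$. Suppose that, for every $i$, the
cut of $x_i$ over $\bF$ is not realized in $\bF\langle x_j:j<i\rangle$. Then $\bF'$ is short.
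\end{lemma}
\begin{proof}
By induction, the type over $\bF$ of a finite tuple of distinct $x_i$ is implied by the cuts
of its entries. So each formula in this type holds on a box defined over $\bF$ that contains
the tuple.

Suppose $(y_\alpha)_{\alpha<\lambda}$ is strictly increasing, with
$y_\alpha\in\bF\langle x_{J_\alpha}\rangle$ and $J_\alpha$ finite. By the $\Delta$-system
lemma we may assume that any two of the $J_\alpha$ intersect in a fixed set $J$. Write the
inequality $y_\alpha<y_{\alpha+1}$ as
\[g(x_J,x_{J_\alpha\setminus J})<h(x_J,x_{J_{\alpha+1}\setminus J}).\]
It holds on a box $B_0\times B_1\times B_2$ over $\bF$. The element
$c_\alpha=\sup_{u\in B_1}g(x_J,u)$ lies in $\bF\langle x_J\rangle$, and
$y_\alpha\le c_\alpha\le y_{\alpha+1}$. For limit ordinals $\alpha$ the $c_\alpha$ are
strictly increasing. But $\bF\langle x_J\rangle$ is short by Lemma~\ref{lem:short1}.
\end{proof}

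A valued field is \emph{$\lambda$-spherically complete} if every nest of fewer than
$\lambda$ valuation balls has a point. An elementary extension is \emph{$\lambda$-bounded
wim-constructible} if it is obtained by transfinitely adjoining, one at a time, a point to a
nest of fewer than $\lambda$ balls that has none.

\begin{fact}[{\cite[Thm.~B and Sec.~3]{Fr1}}]\label{fact:completion}
A proper tame extension $\bE$ of $\bK$ has, up to isomorphism over $\bE$, a unique
$\lambda$-spherically complete, $\lambda$-bounded wim-constructible extension $\bE_\lambda$.
It has the same residue field as $\bE$, so it is tame over $\bK$.
\end{fact}

\begin{proposition}\label{prop:filtration}
If $\bE$ is short, then $\bE_\lambda$ is the union of a continuous elementary chain
$(\bE^\gamma)_{\gamma<\lambda}$ of short models with $\bE^0=\bE$.
\end{proposition}
\begin{proof}
Given a short $\bE^\gamma$, enumerate its nests of fewer than $\lambda$ balls. Go through the
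list, and adjoin a point to each nest that has none in the model built so far. Such a nest
defines a cut of $\bE^\gamma$ whose realizations are the points of the nest. By
Lemma~\ref{lem:short2}, the resulting model $\bE^{\gamma+1}$ is short. At limit stages below
$\lambda$ take unions; they are short because $\lambda$ is regular.

The union of the whole chain is $\lambda$-bounded wim-constructible. Each of its nests of
fewer than $\lambda$ balls is defined over some $\bE^\gamma$, and so has a point. By
Fact~\ref{fact:completion} this union is $\bE_\lambda$.
\end{proof}

\section{The Mourgues--Ressayre construction for quasianalytic systems}\label{sec:MR}

If $T$ defines the exponential, call a development $(\bF,\fN,\eta)$ \emph{logarithmic} if
$\log\fN\subseteq\bF$ and the map $\eta\circ\log$ on $\fN$ satisfies (D) and (T4). We do not
assume that the germ of $\exp$ is in $\cA$. With Section~\ref{sec:dev} available, the next
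proof follows Ressayre's construction \cite{Re}, in the form used in \cite{DKKL,EK,Fr2}.

\begin{proposition}\label{prop:ext}
Let $\cA$ be truncation-closed and $\bE$ a tame extension of $\bK$. Every truncation-closed
development in $\bE$ extends to a truncation-closed development defined on all of $\bE$. A
logarithmic one has such an extension that is logarithmic.
\end{proposition}
\begin{proof}
For the first assertion, use Lemma~\ref{lem:val} to make the group of monomials full, and
then use Corollary~\ref{cor:imm} and Zorn's lemma.

Now consider logarithmic developments. A sequence as in (T4) that enters the group of such a
development stays in it. Hence unions of chains are logarithmic, and there is a maximal
truncation-closed logarithmic extension $(\bF,\fN,\eta)$. By Corollary~\ref{cor:imm},
\begin{equation}\label{eq:max}
\text{for each }x\in\bE\setminus\bF\text{ there is }c\in\bF\text{ with }v(x-c)\notin v(\fN).
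\end{equation}

Let $P=\{p\in\bF:\Supp\eta p>1\}$. This is a $\bK$-vector space with $P\cap\cO=0$, so
$\exp P$ is a group of monomials containing $\fN$. The extension to $\exp P$ given by
Lemma~\ref{lem:val} is logarithmic, because every sequence as in (T4) enters $\fN$ after one
step. Thus $\exp P=\fN$. As $\bF\subseteq P+\cO$, we obtain
\begin{equation}\label{eq:log}
y>0,\ v(y)\notin v(\fN)\quad\Longrightarrow\quad\log y\notin\bF+\cO .
\end{equation}

Suppose $\bF\ne\bE$. By \eqref{eq:max} there is a positive $y_0\succ1$ with
$v(y_0)\notin v(\fN)$. Given such an element $y_i$, \eqref{eq:max} and \eqref{eq:log} give
\[\log y_i=c_i\pm y_{i+1},\]
where $c_i\in\bF$ and $y_{i+1}\succ1$ is positive with $v(y_{i+1})\notin v(\fN)$. Truncating
$\eta c_i$ and adjusting $y_{i+1}$, we may assume that all monomials of $\eta c_i$ dominate
$y_{i+1}$. Note that $y_{i+1}\preceq\log y_i\prec y_i$.

The $v(y_i)$ are $\Lambda$-independent over $v(\fN)$. Otherwise, taking logarithms, a
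nontrivial finite sum $\sum_ir_iy_{i+1}$ with $r_i\in\Lambda$ would lie in $\bF+\cO$. But
this sum is $\asymp y_{j+1}$ for the least $j$ with $r_j\ne0$, so it is infinite and its
valuation is outside $v(\fN)$.

Hence $\fN$ and the $y_i$ span a larger group of monomials. Extend $\eta$ to it by
Lemma~\ref{lem:val}. Condition (D) holds by construction. A sequence as in (T4) either enters
$\fN$, or after its first term has the form $y_i,y_{i+1},\dots$. In both cases it satisfies
the conclusion of (T4). This contradicts maximality.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\cA$ be truncation-closed, $\lambda>|T|$ regular, and $\bE$ a short proper tame extension
of $\bK$. There is a development $(\bE_\lambda,\fM,\eta)$ with image $\bK\hs{\fM}_\lambda$ such
that $\eta(\bE)$ is truncation-closed. If $T$ defines the exponential, it can be chosen
logarithmic.
\end{theorem}
\begin{proof}
Take the chain of Proposition~\ref{prop:filtration}. Start from the development
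$(\bK,\{1\},\mathrm{id})$. By Proposition~\ref{prop:ext} at stage $0$ and at successors, and by
unions at limits, we get a chain of truncation-closed developments
$(\bE^\gamma,\fM_\gamma,\eta_\gamma)$. We take them logarithmic in the exponential case. Let
$(\bE_\lambda,\fM,\eta)$ be their union. The support of a series in $\eta(\bE^\gamma)$ is a
reverse well-ordered subset of the short model $\bE^\gamma$. So the image of $\eta$ lies in
$\bK\hs{\fM}_\lambda$.

Suppose $g\in\bK\hs{\fM}_\lambda$ is a shortest series outside the image. It has no last term,
and its proper truncations are in the image. The balls
\[\{x\in\bE_\lambda:\eta x-g|\fm\preceq\fm\},\qquad\fm\in\Supp g,\]
form a nest of size less than $\lambda$, so they have a common point $x$. Then $g$ is a
truncation of $\eta x$. The image is truncation-closed, so this is a contradiction.
\end{proof}

\subsection{Initial embeddings in the surreal numbers}

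We use two published results. In the first, all real numbers are named.

\begin{fact}[{\cite[Thm.~B]{DS00}, \cite[Thm.~3.2]{DS02}}]\label{fact:exp}
Let $\cR$ be a polynomially bounded o-minimal expansion of the real field with field of
exponents $\Lambda$, defining $\exp|_{[0,1]}$. Let $\bE\succeq\cR$, and let
$\exp:\bE\to\bE^{>0}$ be an isomorphism of ordered groups that extends the restricted
exponential. Suppose that $\exp(rx)=\exp(x)^r$ for $r\in\Lambda$, and that $\exp x>x^n$ for
$x>n^2$. Then $(\bE,\exp)\succeq(\cR,\exp)$. An $\cR$-elementary embedding between two such
structures that commutes with $\exp$ is elementary.
\end{fact}

\begin{fact}[{\cite[Thm.~8.1, Cor.~8.1 and Prop.~5.1]{EK}}]\label{fact:EK}
Let $\log:\bR\hs{\fM}^{>0}\to\bR\hs{\fM}$ be an embedding of ordered groups with
$\log x\le x-1$. Suppose that it extends the real logarithm, is given by its Taylor series on
$1+\co$, and satisfies \textup{(D)} and \textup{(T4)}. Let $\bE\supseteq\fM$ be a
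truncation-closed subfield with $\log\bE^{>0}=\bE$. Then there is an embedding
$\iota:\bR\hs{\fM}\to\No$ of ordered fields over $\bR$ that sends monomials to monomials,
commutes with infinite sums and with $\log$, and has $\iota(\bE)$ initial.
\end{fact}

By Fact~\ref{fact:RS}, the following statement contains Theorem~\ref{C}.

\begin{corollary}\label{cor:No}
Let $\cR$ and $\Lambda$ be as in Fact~\ref{fact:exp}. Suppose $\cR$ is generated by a
quasianalytic system $\cA$ that contains the germ of $\exp$, with its Taylor series. Then
$(\cR,\exp)\preceq\No$, where $\cA$ acts by its series and $\exp$ is Gonshor's exponential. If
$\cA$ is truncation-closed, every set-sized elementary extension of $(\cR,\exp)$ has an initial
elementary embedding in $\No$.
\end{corollary}
\begin{proof}
The monomials of $\No$ are the exponentials of the purely infinite numbers, so they form a real
vector space. The field $\No$ is the directed union of the $\bR\hs{\fM}$, for $\fM$ a set-sized
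subspace. By Theorem~\ref{thm:hahn} and Lemma~\ref{lem:elem}, it is an elementary extension of
$\cR$. Gonshor's exponential is given by the Taylor series near each real number, and it
satisfies the theory of the real exponential \cite{DE}. The identity $x^r=\exp(r\log x)$ holds
for monomials, for positive reals and on $1+\co$, hence for all $x>0$. So Fact~\ref{fact:exp}
applies.

Now let $\cA$ be truncation-closed and $\bE\succeq(\cR,\exp)$. This extension is tame, so
Proposition~\ref{prop:ext} gives a truncation-closed logarithmic development $(\bE,\fM,\eta)$.
On $\bR\hs{\fM}$ put
\[\log(c\fm(1+\varepsilon))=\log c+\eta(\log\fm)+\sum_{n\ge1}(-1)^{n-1}\varepsilon^n/n .\]
This extends the logarithm of $\eta(\bE)$, since the germ of $\exp$ is in $\cA$, and the
hypotheses of Fact~\ref{fact:EK} hold. The resulting map $\iota$ commutes with real powers of
monomials and with infinite sums. Thus $\iota\eta$ is an initial $\cA$-embedding that commutes
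with $\exp$. It is elementary by Lemma~\ref{lem:elem} and Fact~\ref{fact:exp}.
\end{proof}

\section{Structures without truncation-closed embeddings}\label{sec:counter}

The obstruction behind Theorem~\ref{D} is that the constant term of a series is additive and
preserves every truncation-closed field. We construct a definable function of three variables
that is a limit of sums of four definable functions of two variables, but is not itself such a
sum. Constant terms would turn it into one.

To prove the non-definability we choose our function at random, in the tradition of the generic
functions of \cite{RSW,LG}, and study how a definition reacts to perturbations.

\subsection{Distance terms}

Let $\cS$ be an o-minimal expansion of the real field by finitely many continuous total
functions. \emph{Distance terms} are built from variables, rational constants and the basic
functions applied to distinct variables. The operations allowed are $+$, $\cdot$, and the passage
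from a distance term $f(y,u)$ to
\[\rho_f(x)=\min\big\{1,\ \dist\big(x,\{y:\exists u\ f(y,u)=0\}\big)\big\}.\]
Here $(y,u)$ includes all variables of $f$, and $x$ is a tuple of distinct variables. Distance
terms denote continuous definable functions, and
\begin{equation}\label{eq:rho}
\rho_f(x)=\lim_{L\to\infty}\lim_{L'\to\infty}
\min\Big\{1,\ \min_{(y,u)}\big(|x-y|+L'f(y,u)^2\big)\Big\},
\end{equation}
where all coordinates of $(y,u)$ range over $[-L,L]$.

The next proof follows the pattern of Wilkie's theorem of the complement \cite{Wi}. It is easier
here, because o-minimality is given.

\begin{lemma}\label{lem:complement}
Every $\emptyset$-definable set is a projection of the zero set of a distance term.
\end{lemma}
\begin{proof}
Let $\cE$ be the class of these projections. It contains the semialgebraic sets over $\bQ$ and
the graphs of the basic functions. It is closed under finite unions, intersections, products and
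projections. If $Z\in\cE$, then $\overline Z$ is the zero set of a distance term, so
$\overline Z$ and its complement are in $\cE$. We show by induction on $n$ that $\cE$ contains
the complement of each of its members $Z\subseteq\bR^n$. The case $n=0$ is trivial.

Let $Z=\{y:\exists u\ f(y,u)=0\}$, and put
\[Z'=\{(y,t):t>0,\ \exists u\ (t|u|\le1\wedge f(y,u)=0)\}.\]
This set is closed in $\bR^n\times(0,\infty)$. So its complement there is in $\cE$, and hence so
is its boundary $D$ there. The set $W=\{y:(y,0)\in\overline D\}$ is in $\cE$, and $\dim W<n$
because $\dim D\le n$. If $y\notin W$, there are a ball $U\ni y$ and $\varepsilon>0$ such that
$U\times(0,\varepsilon)$ misses $D$. Then $U$ is contained in $Z$ or disjoint from it. Thus $W$
contains the boundary of $Z$.

By the good directions lemma \cite[Ch.~7]{vdD98}, after a rational linear change of coordinates
$W$ has finite fibres under the projection $\pi:\bR^n\to\bR^{n-1}$. Their size is bounded. By
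induction, the set over which the fibre has exactly $k$ points is in $\cE$. Above it, $W$
determines $k$ graphs and $k+1$ bands, all in $\cE$. For each such piece $S$, every fibre of $S$
is contained in $Z$ or disjoint from it. So $S\setminus Z=S\setminus\pi^{-1}\pi(S\cap Z)$, which
is in $\cE$ by induction.
\end{proof}

\subsection{Perturbations}

Let $Q\subseteq\bR^3$ be a compact semialgebraic retract of $\bR^3$. We use a fixed semialgebraic
retraction to regard continuous functions on $Q$ as total functions. Let $z_0$ be a continuous
function on $Q$, and $V$ a finite-dimensional space of such functions, all definable in an
o-minimal expansion $\cR$ of the real field. Let $\Sigma_N\subseteq V^*$ be the closure of the set
of linear combinations of $N$ evaluations $\ev_p$, $p\in Q$. Then
$\Sigma_N+\Sigma_{N'}\subseteq\Sigma_{N+N'}$.

An $\cR$-definable function $f(h,x)$ on an open subset of $V\times\bR^k$ is \emph{$N$-local} if,
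outside a nowhere dense definable set, it is $C^1$ and its partial differential $d_hf$ lies in
$\Sigma_N$.

\begin{lemma}\label{lem:local}
\leavevmode
\begin{enumerate}
\item If $f(h,x,L)$ is $N$-local, so is $\lim_{L\to\infty}f$, on every open definable set where
this limit is finite.
\item If $f(h,x,u)$ is $N$-local and continuous in the real variable $u$, then $\min_{|u|\le L}f$
is $2N$-local. Here $L>0$ is a constant or one of the variables $x$.
\item Interpret one basic function as $z_0+h$, and the others as fixed $\cR$-definable functions.
Then every distance term is $N$-local for some $N$ that depends only on the term, and not on
$z_0$, $V$ or $\cR$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first recall a standard fact. If $g(p)=\lim_{t\to0^+}f(p,t)$ is finite on an open set, with
$f$ definable, then outside a nowhere dense set
\begin{equation}\label{eq:limit}
dg(p)=\lim_{t\to0^+}d_pf(p,t).
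\end{equation}
Indeed, for generic $p$ each partial derivative $\partial_if(p,t)$ has a limit in
$[-\infty,\infty]$. Suppose, say, that it exceeds $\partial_ig(p)$ on a set with interior. By
definable choice and generic continuity, there are a box $B$ and $\varepsilon>0$ such that
$\partial_if>\partial_ig+\varepsilon$ on $B\times(0,\varepsilon)$. Integration along a segment in
$B$ contradicts pointwise convergence. This proves \eqref{eq:limit}. Since $\Sigma_N$ is closed,
(1) follows.

For (2), let $g$ be the minimum and $\xi(h,x)$ a definable minimizer. Work near a generic $(h,x)$.
By continuity and \eqref{eq:limit},
\[d_hg=\lim_{t\to0^+}\big(d_hf+\partial_uf\cdot d_h\xi\big)(h,x,\xi\pm t).\]
For small $t$, these values of $d_hf$ lie in $\Sigma_N$. If $\xi=\pm L$ near our point, then
$d_h\xi=0$ and we are done. Otherwise $\partial_uf$ is nonnegative at $\xi+t$ and nonpositive at
$\xi-t$. A convex combination of the two expressions, depending on $t$, then cancels the term in
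$d_h\xi$. It lies in $\Sigma_{2N}$ and still tends to $d_hg$.

For (3), the function $(z_0+h)(x)$ is $1$-local. Sums and products add the values of $N$. The
passage to $\rho_f$ is covered by \eqref{eq:rho}, (1) and (2).
\end{proof}

\subsection{The construction}

Let
\[\Delta=\{(x,y)\in[0,1]^2:x^3\le y,\ y^3\le x\},\qquad Q=\Delta\times[0,1].\]
A point of $\Delta$ is either the origin or has two positive coordinates. For $c=(x,y,u)$ put
\[d_0(c)=(y,u),\quad d_1(c)=(xy,u),\quad d_2(c)=(x,yu),\quad d_3(c)=(x,y).\]
Let $\Omega$ be the nonempty open set of $c$ for which these four points are interior to $\Delta$.
For functions $G$ of one variable and $q$ of two, put
\[\delta G(x,y)=G(x)+G(y)-G(xy),\qquad \delta q(c)=\sum_{j=0}^3(-1)^jq(d_j(c)).\]
Then $\delta\delta G=0$. The last coordinate $s$ of $Q$ is a parameter for $\delta$.

We treat two cases together.
\begin{itemize}
\item In case 1, $\theta(s)=s$, and $\Gamma\subseteq\bQ$ is the monoid generated by the numbers
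$1-i/m!$ with $m\ge3$ and $0\le i\le m$. These generators form a well-ordered set of positive
numbers, so $\Gamma$ is well-ordered.
\item In case 2, $\theta(s)=e^{-1/s}$ with $\theta(0)=0$, and $\Gamma=\bN$.
\end{itemize}

\begin{lemma}\label{lem:hide}
For each $N$ there is a finite set $\Gamma_N\subseteq\Gamma$ with the following property. If
$k\le N$ and $s_1(t),\dots,s_k(t)\in[0,1]$ tend to $0$, there are linear combinations $\psi_t$ of
the $s^\gamma$, $\gamma\in\Gamma_N$, such that $\psi_t\to0$ and $\psi_t(s_i(t))=\theta(s_i(t))$.
\end{lemma}
\begin{proof}
In case 1, put $m=N+3$ and expand
\[\psi_t(s)=s-s\prod_{i\le k}\big(1-(s_i(t)/s)^{1/m!}\big).\]
In case 2, take the Hermite interpolation polynomial of $\theta$ at the $s_i(t)$. It tends to a
Taylor polynomial of $\theta$ at $0$, which is zero.
\end{proof}

Consider the functions
\[s^\gamma\,\delta(x^k),\qquad \theta(s)\,s^\gamma x^ky^l\qquad(\gamma\in\Gamma,\ k,l\in\bN)\]
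on $Q$. Choose from them a basis $(h_n)_{n\ge1}$ of their span. Multiply the $h_n$ by sufficiently
small positive rationals. Then for every $a\in[0,1]^\bN$ we have
\[z_a:=\sum_na_nh_n=\delta G_a+\theta q_a,\]
where $G_a(x,s)$ and $q_a(x,y,s)$ are series that converge absolutely on the polydisc of radius $2$.
Let $\cS_a$ be the real field expanded by $z_a$, and in case 2 also by $\exp$.

In case 1, $z_a$ is definable from convergent generalized power series with rational exponents.
These form a GQA, so $\cS_a$ is polynomially bounded with field of exponents $\bQ$ by
Fact~\ref{fact:RS}. In case 2, $z_a$ is definable in $\bR_{an,\exp}$. In both cases $\cS_a$ is
o-minimal and defines, without parameters, the function
\[w_a(c)=\lim_{s\to0^+}\frac{\delta z_a(c,s)}{\theta(s)}=\delta q_a(c,0),\qquad c\in\Omega .\]

\begin{proposition}\label{prop:nosum}
For almost every $a\in[0,1]^\bN$, there are no $\cS_a$-definable functions $\zeta_0,\dots,\zeta_3$
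such that $w_a=\sum_j\zeta_j\circ d_j$ on a nonempty open subset of $\Omega$.
\end{proposition}
\begin{proof}
\emph{Step 1: reduction to one scheme.} Suppose such $\zeta_j$ exist for some $a$. By definable
choice we may take them $\emptyset$-definable. We may assume that the identity holds on a rational
box $B$, and that each $\zeta_j$ is continuous and bounded by an integer $R$ near $d_j(B)$. By
Lemma~\ref{lem:complement}, the truncated distance to the graph of $\zeta_j$ is a distance term
$\rho_j$. On $d_j(B)$ we then have
\begin{equation}\label{eq:zeta}
\zeta_j(d)=\lim_{L\to\infty}\ \min_{|u|\le R}\big(u+L\rho_j(d,u)\big).
\end{equation}

There are countably many choices of $B$, $R$ and the $\rho_j$. Fix one, and use \eqref{eq:zeta} to
define $\zeta_j(a,d)\in\bR\cup\{\infty\}$ for every $a$. Let $X$ be the set of $a$ such that
\begin{equation}\label{eq:identity}
w_a(c)=\sum_j\zeta_j(a,d_j(c))
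\end{equation}
at all rational points $c$ of $B$. The limits in \eqref{eq:rho} and \eqref{eq:zeta} may be taken
over integers, and the minima may be computed on rational points. Hence $X$ is Borel. It suffices
to show that it is null, so assume it has positive measure.

\emph{Step 2: differentiation.} Lemma~\ref{lem:local} gives an $N$, depending only on the $\rho_j$,
such that the $\zeta_j$ are $N$-local wherever they are finite, for any $z_0$ and $V$. Let $V$ be
the span of $h_1,\dots,h_n$, where $n$ is large in terms of $N$ as required in Step 4. By Fubini's
theorem we can fix $(a_k)_{k>n}$ so that the corresponding slice of $X$ has positive measure. Put
$z_0=\sum_{k>n}a_kh_k$, and from now on write $a$ for the first $n$ coordinates.

Let $\cR$ be the real field expanded by $z_0$, and in case 2 by $\exp$. It is o-minimal in a
countable language, and it defines the $h_k$. For $a$ in the slice, \eqref{eq:identity} holds on a
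dense subset of $B$. So the definable set of $(a,c)$ satisfying \eqref{eq:identity} has interior.
Choose in this interior a point $(a,c)$ with $\dcl_\cR$-independent coordinates. Write
\[c=(x_0,y_0,u_0),\qquad K=\dcl_\cR(a),\qquad K_j=K\langle d_j(c)\rangle .\]
Differentiating \eqref{eq:identity} in $a$ gives
\begin{equation}\label{eq:ell}
\lim_{s\to0^+}\frac{\delta h(c,s)}{\theta(s)}=\sum_j\ell_j(h)\qquad(h\in V),
\end{equation}
where $\ell_j\in\Sigma_N$ is defined over $K_j$. By definable choice over $K_j$,
\begin{equation}\label{eq:secant}
\ell_j=\lim_{t\to0^+}\sum_{i=1}^N\mu_{ji}(t)\ev_{(e_{ji}(t),\,s_{ji}(t))}
\end{equation}
for $K_j$-definable curves $\mu_{ji}(t)\in\bR$, $e_{ji}(t)\in\Delta$ and $s_{ji}(t)\in[0,1]$. The
last two have limits $e_{ji}\in\Delta\cap K_j^2$ and $s_{ji}\in[0,1]$.

\emph{Step 3: a test function.} By the exchange property,
\[K_3\cap K_0=K\langle y_0\rangle,\quad K_3\cap K_1=K\langle x_0y_0\rangle,\quad
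K_3\cap K_2=K\langle x_0\rangle,\]
and any two of these three fields meet in $K$. Choose a group homomorphism
$\chi:K\langle x_0\rangle^{>0}\to(\bR,+)$ that vanishes on $K^{>0}$ and has $\chi(x_0)=1$. Extend
it by zero to a function on $\bR$. Then $\delta\chi$ vanishes on $\Delta\cap(K_3\cap K_j)^2$ for
$j\ne3$. For $j=0,1$ this holds because $\chi$ vanishes on that field. For $j=2$ it holds because
$\chi$ is a homomorphism and $\chi(0)=0$.

Let $q^0$ equal $\delta\chi$ on $\Delta\cap K_3^2$ and zero elsewhere. Then $q^0$ vanishes on
$\Delta\cap K_j^2$ for $j\ne3$, and
\[\delta q^0(c)=-\delta\chi(x_0,y_0)=-1 .\]

By interpolation, choose a polynomial $q(x,y)$ such that $q-q^0(e)$ vanishes to order $N$ at each
of the points $e=e_{ji}$ and $e=d_j(c)$. Choose a polynomial $G_3$ in one variable such that
$G_3-\chi(r)$ vanishes to order $N$ at $r$, whenever $r$ is a coordinate of some $e_{3i}$ or the
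product of its two coordinates. Put $G_0=G_1=G_2=0$. All degrees can be bounded in terms of $N$.
For every $j$ and $i$, the polynomial $q-\delta G_j$ vanishes to order $N$ at $e_{ji}$.

Let $\pi_t(s)$ be the product of the factors $1-s/s_{ji}(t)$ over all $(j,i)$ with $s_{ji}\ne0$,
and let $\pi=\lim_{t\to0^+}\pi_t$. Our test function is $h=\pi\theta q$. For it, the left side of
\eqref{eq:ell} equals $\pi(0)\,\delta q(c)=-1$.

\emph{Step 4: each $\ell_j$ vanishes on $h$.} Fix $j$. The polynomial $q-\delta G_j$ lies in the
product of the maximal ideals of $e_{j1},\dots,e_{jN}$. So it is a polynomial combination of the
products $\prod_i(\xi_i-\xi_i(e_{ji}))$, where each $\xi_i$ is one of the two coordinate functions.
By Hermann's bound \cite{He}, the degrees of the coefficients can be bounded in terms of $N$.
Replace each $e_{ji}$ by $e_{ji}(t)$ in these products. This gives polynomials
$r_t\to q-\delta G_j$ of bounded degree that vanish at all the $e_{ji}(t)$.

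Take $\psi_t$ from Lemma~\ref{lem:hide} for those curves $s_{ji}(t)$ that tend to $0$, and put
\[g_t=\pi_t\cdot\big(\theta r_t+(\theta-\psi_t)\,\delta G_j\big).\]
The functions $h$ and $g_t$ lie in a finite-dimensional subspace of the span of the $h_k$ that
depends only on $N$. We choose $n$ in Step 2 so that $V$ contains it. Then $g_t\to h$ in $V$.

Moreover, $g_t$ vanishes at each point $(e_{ji}(t),s_{ji}(t))$. If $s_{ji}\ne0$, the factor $\pi_t$
vanishes there. Otherwise both $r_t$ and $\theta-\psi_t$ do. By \eqref{eq:secant}, $\ell_j(h)=0$.
So \eqref{eq:ell} reads $-1=0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{D}}

In each case fix $a$ as in Proposition~\ref{prop:nosum}, and write $\cS$, $z$, $w$ for $\cS_a$,
$z_a$, $w_a$. A definable set that contains a tuple independent over its parameters has interior.
Hence, if $K\preceq\cS$ and $c$ is a point of $\Omega$ in an elementary extension of $\cS$, with
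coordinates independent over $K$, then
\begin{equation}\label{eq:nosum}
w(c)\notin K\langle d_0(c)\rangle+\dots+K\langle d_3(c)\rangle .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{D}(1)]
We are in case 1. Suppose the Hahn fields are expanded as in the statement, and that every
elementary extension of $\cS$ has a truncation-closed elementary embedding over $\bR$ in one of
them.

First, $\bR\langle\fN\rangle\subseteq\bR\hs{\fN}$ is truncation-closed for every divisible $\fN$ of
finite rank. Indeed, let $\bE$ be a truncation-closed elementary copy of $\bR\langle\fN\rangle$ in
some Hahn field. Its monomials form a group $\fN'\cong\fN$. This isomorphism induces an elementary
embedding that maps $\bR\langle\fN\rangle$ onto $\bR\langle\fN'\rangle\subseteq\bE$. The last two
models have the same finite dimension over $\bR$, so they are equal. The induced embedding commutes
with truncation, which proves the assertion.

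Let $\fM$ be the divisible group spanned by $s,x,\fp,\fq<1$, where each of these is smaller than all
positive powers of the next. Put $c=(x,x\fp,x\fq)$. This point lies in $\Omega$. Its coordinates are
independent over $\bR$, because the Hahn fields of divisible subgroups are elementary substructures.
Let $\fM_0$ be the convex subgroup spanned by $x,\fp,\fq$. Let $\tau$ be the additive map that keeps
the terms of a series with monomials in $\fM_0$. The series $\tau(f)$ is a difference of two
truncations of $f$.

The model $\bR\langle d_j(c),s\rangle$ is generated by monomials, so it is truncation-closed. Hence
\[\tau\big(z(d_j(c),s)/s\big)\in\bR\langle d_j(c),s\rangle\cap\bR\hs{\fM_0}=\bR\langle d_j(c)\rangle .\]
The equality holds by exchange, as $s\notin\bR\hs{\fM_0}$. Since $s$ is infinitesimal over the model
$\bR\hs{\fM_0}$, so is $\delta z(c,s)/s-w(c)$. Therefore
\[w(c)=\tau\big(\delta z(c,s)/s\big)=\sum_j(-1)^j\,\tau\big(z(d_j(c),s)/s\big),\]
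which contradicts \eqref{eq:nosum}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}(2)]
Suppose $\No$ is expanded to a model of $\Th(\cS)$ in which every model has an initial elementary
embedding. Initial subfields of $\No$ are truncation-closed. The archimedean ones are therefore
contained in $\bR$, and the others contain $\omega$, the simplest positive infinite number. In
particular the embedding of $\cS$ is the identity on $\bR$, so $\cS\preceq\No$.

Choose a real point $c\in\Omega$ with coordinates independent over $\emptyset$. Let $\bE_j$ be an
initial elementary copy of $\dcl(d_j(c),\omega)$. It contains $\omega$. It contains elements
infinitely close to the coordinates of $d_j(c)$, and by truncation it contains these coordinates.
As it has dimension $3$, it equals $\dcl(d_j(c),\omega)$. By exchange, $\bE_j\cap\bR=\dcl(d_j(c))$.

So the constant term of $z(d_j(c),1/\omega)/\theta(1/\omega)$ lies in $\dcl(d_j(c))$. The alternating
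sum of these four constant terms is the constant term of $\delta z(c,1/\omega)/\theta(1/\omega)$. This
number is infinitely close to $w(c)$, so its constant term is $w(c)$. This contradicts
\eqref{eq:nosum}.
\end{proof}

\end{document}
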